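\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{2.7 Standard Deviations Suffice While 4/3 Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We narrow the asymptotic constant in Spencer's theorem from both sides. For all large $n$, each $A\in[-1,1]^{n\times n}$ admits signs $x$ with $\|Ax\|_\infty\le2.7\sqrt n$. The proof keeps the whole distribution of the row sums below the solution of a heat equation with a moving boundary.

For all large $n$, we also construct $A\in\{-1,1\}^{n\times n}$ with $\|Ax\|_\infty>\frac43\sqrt n$ for every sign vector $x$. When $n$ is a power of two, $A$ is a Hadamard matrix. The previous constants, due to Reis and Song, were $2.9992$ and $1.0000002$.
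\end{abstract}

\section{Introduction}

Write $\disc(A):=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty$. Following Reis and Song~\cite{RS}, let
\[
D_n^{\pm}:=\max_{A\in\{-1,1\}^{n\times n}}\frac{\disc(A)}{\sqrt n},
\qquad
D_n:=\max_{A\in[-1,1]^{n\times n}}\frac{\disc(A)}{\sqrt n}.
\]

We begin with lower bounds. Orthogonality forces $\disc(H)\ge\sqrt n$ for a Hadamard matrix $H$~\cite{OS}, and Schmidt~\cite{Schmidt} proved that this is asymptotically exact for the Sylvester matrices. Small matrices can do better: $D_8>1.76$ (see~\cite{RS}). Bandeira~\cite[Conjecture 12]{BKMR} conjectured that $\limsup D_n^\pm>1$. Reis and Song~\cite[Theorem 1.1]{RS} confirmed this with the constant $1.0000002$, by resampling a few columns of a Hadamard matrix.

We keep the matrix orthogonal and randomize the classical doubling construction. Fix a Hadamard matrix $H_0$ of order $N$, and define recursively
\begin{equation}\label{eq:doubling}
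H_{l+1}:=\begin{pmatrix}PH_l&P'H_l'\\ PH_l&-P'H_l'\end{pmatrix}.
\end{equation}
Here $H_l'$ is a copy of $H_l$, the matrices $P,P'$ are uniformly random signed permutations, and all four are independent. Each $H_l$ is a Hadamard matrix.

\begin{theorem}\label{thm:lower}
There are absolute constants $L\in\mathbb N$ and $\varepsilon>0$ such that, if $N$ is large enough and $n:=2^LN$, then
\[
\Pp\bigl[\disc(H_L)>(\tfrac43+\varepsilon)\sqrt n\bigr]\ge1-e^{-\varepsilon n}.
\]
Moreover, $D_n^\pm>4/3$ for every sufficiently large integer $n$.
\end{theorem}

Section~\ref{sec:lower} contains the proof. On the other side, Spencer~\cite{Spencer} proved $D_n\le6$. Algorithmic proofs of $D_n=O(1)$ are due to Bansal~\cite{Bansal} and to Lovett and Meka~\cite{LM}, and Pesenti and Vladu~\cite{PV} reached $4.1+o(1)$. The recent proof of the Koml\'os conjecture~\cite{GFL} also implies Spencer's theorem, with a larger constant. The best bound in the literature is $D_n\le2.9992+4/\sqrt n$~\cite[Theorem 1.2]{RS}. We improve it in Section~\ref{sec:upper}.

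\begin{theorem}\label{thm:upper}
For every sufficiently large $n$ and every $A\in[-1,1]^{n\times n}$, there is $x\in\{-1,1\}^n$ with
\[
\|Ax\|_\infty\le2.7\sqrt n.
\]
\end{theorem}

Thus $4/3<D_n^\pm\le D_n\le2.7$ for large $n$. We do not compute how large $n$ must be. We also fall short of Spielman's conjecture $D_n\le2$ (see~\cite{RS}), which remains open even for large $n$.

\subsection{Proof overview}

\textbf{Lower bound.}
A uniform point on the sphere of radius $\sqrt n$ lies in $[-\frac43,\frac43]^n$ with probability exponentially smaller than $2^{-n}$. For a Haar orthogonal matrix, a union bound would therefore suffice, as for the symmetric perceptron~\cite{APZ}. The layers of~\eqref{eq:doubling} resemble variants of Kac's walk~\cite{JPSSS,LQSYZ}, but they imitate a Haar matrix only in part. We show that for every $x$ there is a layer at which the image of $x$ is a nearly Gaussian vector plus a sparse vector.

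The sparse vector may carry much of the norm, and the Gaussian variance may differ from block to block. Three facts compensate for this. Few signings have a heavy sparse part. The last layers turn the sparse part into a vector whose characteristic function dominates a Gaussian one. Finally, the Brascamp--Lieb inequality handles the unequal variances.

\textbf{Upper bound.}
From~\cite{RS} we take the plan of minimizing a potential over the cube, and of ruling out a minimizer far from the vertices by a trace bound. We change two things. First, we measure progress by a function $\sum_jr(z_j)$ that is not quadratic, which makes the trace bound more efficient. Second, we control $\frac1n\sum_i\max\{|y_i|,a\}$ for all thresholds $a$ at once, where $y=Az/\sqrt n$. Such functions are a standard tool for Skorokhod embeddings~\cite{Obloj}.

As in~\cite{LM}, rows that touch a barrier are held fixed, but our barrier moves outwards. The functions above stay below a solution of the heat equation. The slope of that solution at the barrier bounds the number of fixed rows.

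\section{Proof of the lower bound}\label{sec:lower}

\subsection{Preliminaries}

In this section, inner products are normalized by the dimension: $\langle u,w\rangle:=\avg_iu_iw_i$ and $|u|^2:=\langle u,u\rangle$. Distances refer to this norm. Put $\kappa:=4/3$ and $\mathcal Q:=[-\kappa,\kappa]^n$. For a vector $u$ and a function $f$, let
\[
\hat u(t):=\avg_i\cos(tu_i),\qquad\|f\|_*:=\int_0^\infty|f(t)|e^{-t}\,dt.
\]
Thus $\hat u$ is the characteristic function of the symmetrized empirical law $\nu_u$ of $u$. Call a vector $m$ \emph{$\delta$-admissible} if $|m|\le1$ and $\|(e^{-|m|^2t^2/2}-\hat m(t))_+\|_*\le\delta$.

We write $D$ for relative entropy and $h$ for differential entropy, and set $\mathcal N(Y\mid M):=e^{2h(Y\mid M)}/(2\pi e)$. For $C\in[0,1]$, let $s(C)$ be the entropy of a sign with variance $C$:
\[
s(C)=\log2-\sum_{k\ge1}\frac{(1-C)^k}{2k(2k-1)}.
\]
The function $s$ is increasing and concave, with $s(0)=0$.

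\begin{lemma}[Gaussian Brascamp--Lieb inequality {\cite[Theorem 1(i)]{CDP}}]\label{lem:BL}
Let $G\sim N(0,\Sigma)$, where $\Sigma_{ii}=\sigma^2>0$ for all $i$ and $\Sigma\preceq p\sigma^2I$. Then $\E\prod_if_i(G_i)^{1/p}\le\prod_i(\E f_i(G_i))^{1/p}$ for nonnegative measurable $f_i$.
\end{lemma}

Take the $f_i$ to be the marginal density ratios of a random vector $G'$. The Gibbs variational principle then gives
\begin{equation}\label{eq:BL}
D(G'\,\|\,G)\ge\frac1p\sum_iD(G_i'\,\|\,G_i).
\end{equation}
The following estimates are proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
\begin{enumerate}
\item[(a)] For $C\in[0,1]$ and $X:=\min\{C,\frac14\}$, with $0/0:=1$,
\[
s(C)\le2X+\tfrac12\log(C/X)-\tfrac12C+0.0026(1-C).
\]
\item[(b)] Let $\theta\in[0,1]$. Suppose that $|Y|\le\kappa$, $\E Y^2=1$, $\E YM=\theta$, and $\E\cos(tM)\ge e^{-\theta t^2/2}$ for all $t$. Then
\[
\mathcal N(Y\mid M)<\tfrac14(1-\theta)-0.0013\,\theta.
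\]
\end{enumerate}
\end{lemma}

They yield the probability estimate that enters the union bound.

\begin{lemma}\label{lem:smallball}
There is an absolute $\delta\in(0,1)$ with the following property. Let $Q_1,\dots,Q_k$ be orthogonal projections of $\R^n$ with sum $I$, all of whose diagonal entries equal $1/k$. Let $C_v\in[0,1]$ have average $\bar C$, and let $G\sim N(0,\sum_vC_vQ_v)$. Let $m$ be $\delta$-admissible, with $\bigl||m|^2+\bar C-1\bigr|\le\delta$. Then the event
\[
\dist(m+G,\mathcal Q)\le\delta,\qquad|\langle m,G\rangle|\le\delta,\qquad\avg_v\bigl|k|Q_vG|^2-C_v\bigr|\le\delta
\]
has probability at most $\exp(-n\avg_vs(C_v)-\delta n)$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\delta\to0$. In each one, write the probability as $e^{-nI}$, so that $I<\avg_vs(C_v)+\delta$. Let $G'$ be $G$ conditioned on the event. For an independent uniform index $i$, put $M:=m_i$ and $Y:=m_i+G_i'$. We claim that $\mathcal N:=\mathcal N(Y\mid M)$ satisfies
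\begin{equation}\label{eq:power}
\mathcal N\ge\tfrac14\bar C-0.0013(1-\bar C)-O(\delta).
\end{equation}

This is trivial if $\bar C=0$. Otherwise let $X_v:=\min\{C_v,\frac14\}$, with average $\bar X>0$, and let $\tilde G\sim N(0,\sum_vX_vQ_v)$. Each $Q_v$ has rank $n/k$. The last condition in the event determines the log-density of $G$ relative to $\tilde G$ up to $O(\delta n)$. Hence
\[
\tfrac1nD(G'\,\|\,\tilde G)=I+2(\bar C-\bar X)-\tfrac12\avg_v\log(C_v/X_v)+O(\delta).
\]
On the other hand, \eqref{eq:BL} applies to $\tilde G$ with $1/p=4\bar X$, and $\avg_ih(G_i')\le h(Y\mid M)$. Therefore
\[
\tfrac1nD(G'\,\|\,\tilde G)\ge2\bar X\log(\bar X/\mathcal N)+2(\bar C-\bar X)-O(\delta).
\]
Since $\bar X\log(\bar X/\mathcal N)\ge\bar X-\mathcal N$, we obtain
\[
I\ge\avg_v\bigl[2X_v+\tfrac12\log(C_v/X_v)\bigr]-2\mathcal N-O(\delta).
\]
Lemma~\ref{lem:scalar}(a) now gives~\eqref{eq:power}.

Pass to a subsequence along which $\bar C\to1-\theta$ and $(Y,M)$ converges in law. We have $\E(|Y|-\kappa)_+^2\le\delta^2$ and $\E M^2\le1$, so $Y^2$ and $YM$ are uniformly integrable. The limit therefore satisfies the hypotheses of Lemma~\ref{lem:scalar}(b). Finally,
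\[
h(Y\mid M)=\tfrac12\log(2\pi)+\tfrac12\E Y^2-D\bigl(P_{Y,M}\,\|\,N(0,1)\otimes P_M\bigr),
\]
and relative entropy is jointly lower semicontinuous. So \eqref{eq:power} passes to the limit, where it contradicts Lemma~\ref{lem:scalar}(b).
\end{proof}

\subsection{The effect of the random layers}

At level $l\in\{0,\dots,L\}$, divide $[n]$ into consecutive blocks of length $2^lN$. Write $w_v$ for the restriction of $w$ to a block $v$. Unrolling~\eqref{eq:doubling} gives $H_L/\sqrt n=U_L$, where
\[
U_0:=\operatorname{diag}(H_0,\dots,H_0)/\sqrt N,\qquad U_{l+1}:=O_lP_lU_l.
\]
Here $P_l$ applies independent uniform signed permutations to the blocks of level $l$. The map $O_l$ sends each pair of sibling blocks $(w_a,w_b)$ to $(w_a+w_b,w_a-w_b)/\sqrt2$. The matrix $U_l$ is orthogonal and block diagonal at level $l$.

Call step $l$ \emph{$\gamma$-typical} for $w$ if $w^+:=O_lP_lw$ satisfies
\[
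\avg_v\bigl\|\hat w^+_v(t)-\hat w_a(t/\sqrt2)\,\hat w_b(t/\sqrt2)\bigr\|_*\le\gamma,
\]
where $v$ ranges over the blocks of level $l+1$, and $a,b$ are the halves of $v$.

\begin{lemma}\label{lem:mixing}
\begin{enumerate}
\item[(a)] For fixed $w$ and $N>1+4/\gamma^2$, step $l$ fails to be $\gamma$-typical with probability at most $e^{-\gamma^2n/512}$.
\item[(b)] Suppose that steps $l,\dots,l+j-1$ carry $w$ to $w'$, and each is $\gamma$-typical for its input. Then
\[
\avg_v\Bigl\|\hat w_v'(t)-\prod_{a\subseteq v}\hat w_a(2^{-j/2}t)\Bigr\|_*\le3^j\gamma,
\]
where $v$ has level $l+j$ and $a$ has level $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the addition formula, $\hat w_v^+(t)$ is the average of $\cos(t\alpha/\sqrt2)\cos(t\beta/\sqrt2)$ over a uniform matching of the entries $\alpha$ of $w_a$ with the entries $\beta$ of $w_b$. Its mean is $\hat w_a(t/\sqrt2)\hat w_b(t/\sqrt2)$, and its variance is at most $1/(N-1)$. So the error in the definition has mean at most $\gamma/2$. A transposition inside one block changes the error by at most $8/n$. Exposing the $n$ values of the permutations and applying Azuma's inequality proves (a).

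For (b), note that $\|f(\cdot/\sqrt2)\|_*\le\sqrt2\|f\|_*$. The errors thus obey $e_0=0$ and $e_{i+1}\le\gamma+2\sqrt2\,e_i$.
\end{proof}

Let $d_W$ be the quadratic Wasserstein distance. We say that $x\in\{-1,1\}^n$ \emph{$\eta$-splits at level $l$} if $U_lx=u+z$, where $u$ and $z$ have disjoint supports, $z$ has at most $\eta n$ nonzero entries, and
\[
\avg_vd_W\bigl(\nu_{u_v},N(0,|u_v|^2)\bigr)^2\le\eta^2.
\]
The average is over blocks of level $l$. Every such block has $|u_v|^2+|z_v|^2=1$.

\begin{lemma}\label{lem:split}
For each $\eta>0$ there is $L_0$ such that the following holds for $L\ge L_0$ and large $N$. With probability at least $1-e^{-n}$, every sign vector $\eta$-splits at some level $l\le L_0$.
\end{lemma}

\begin{proof}
Choose $B\ge\eta^{-1/2}$ so large that deleting the values outside $[-B,B]$ changes a standard Gaussian by at most $\eta/8$ in $L^2$. There is $\eta'>0$ with the following property. If $X$ is symmetric, $\E X^2=1$, and $\|\E\cos(tX)-e^{-\sigma^2t^2/2}\|_*\le\eta'$ for some $\sigma\in[0,1]$, then the law of $X1_{|X|\le B}$ is within $\eta/4$ of $N(0,\sigma^2)$ in $d_W$. Indeed, a sequence of counterexamples would have a subsequence converging in law to a Gaussian, and its truncations would converge in $d_W$. The truncated law is then also within $\eta/2$ of the centered Gaussian with its own variance.

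Choose $\rho>0$ small, then an integer $J\ge(4\log_2(1/\rho)+1)/\rho$. Put $\gamma:=3^{-J}\rho$, $K:=\lceil1024/\gamma^2\rceil$ and $L_0:=KJ$. By Lemma~\ref{lem:mixing}(a), the probability that some $x$ meets $K$ atypical steps among the first $L_0$ is at most $2^n2^{L_0}e^{-2n}\le e^{-n}$. Outside this event, each $x$ has a run of $J$ typical steps. Let the run start at level $l_0$, and put $w:=U_{l_0}x$.

A given coordinate satisfies $\rho<2^{-j/2}|w_i|\le1/\rho$ for at most $4\log_2(1/\rho)+1$ values of $j$. So for some $j\in[J]$, these coordinates contribute at most $\rho$ to $|w|^2$. Let $l:=l_0+j$. For a block $a$ of level $l_0$, let $X_a$ be $2^{-j/2}$ times a sample from $\nu_{w_a}$. Put
\[
\sigma_a^2:=\E X_a^21_{|X_a|\le\rho},\qquad\mu_a:=\E X_a^21_{\rho<|X_a|\le1/\rho}.
\]
Taylor's formula and Markov's inequality give
\[
\bigl|\E\cos(tX_a)-e^{-\sigma_a^2t^2/2}\bigr|\le t^4\rho^2\sigma_a^2+t^2\mu_a+2\rho^2\E X_a^2.
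\]
For each block $v$ of level $l$ we have $\sum_{a\subseteq v}\E X_a^2=1$. Also $\avg_v\sum_{a\subseteq v}\mu_a\le\rho$. With $w':=U_lx$ and $\sigma_v^2:=\sum_{a\subseteq v}\sigma_a^2$, Lemma~\ref{lem:mixing}(b) therefore yields
\[
\avg_v\bigl\|\hat w_v'(t)-e^{-\sigma_v^2t^2/2}\bigr\|_*\le29\rho.
\]
For small $\rho$, this norm exceeds $\eta'$ on at most an $\eta^2/4$ fraction of the blocks. Let $z$ consist of the entries of $w'$ outside $[-B,B]$, and let $u:=w'-z$. Then $z$ has at most $n/B^2\le\eta n$ nonzero entries. The squared distance in the definition is at most $2$ on the exceptional blocks, and at most $\eta^2/4$ on the others.
\end{proof}

Let $\mathcal S_l$ be the set of vectors with at most $\eta n$ nonzero entries whose blocks of level $l$ all have norm at most $1$. By the usual volume bound on each support, it has an $\eta$-net $\mathcal Z_l\subseteq\mathcal S_l$ with
\begin{equation}\label{eq:net}
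\#\mathcal Z_l\le(3e/\eta^2)^{\eta n}.
\end{equation}
Write $U_L=T_lP_lU_l$. The orthogonal matrix $T_l$ depends only on $P_{l+1},\dots,P_{L-1}$.

\begin{lemma}\label{lem:sparse}
For each $\delta>0$ there are $j\in\mathbb N$ and $\eta_0>0$ such that the following holds for $\eta\le\eta_0$, $l<L-j$ and large $N$. With probability at least $1-e^{-\eta_0n}$, the vector $T_lz$ is $\delta$-admissible for every $z\in\mathcal Z_l$.
\end{lemma}

\begin{proof}
Take $j$ large and $\gamma:=3^{-j}\delta/2$. If $\eta_0$ is small, then \eqref{eq:net} and Lemma~\ref{lem:mixing}(a) show that, with the stated probability, the last $j$ steps are $\gamma$-typical for all $z\in\mathcal Z_l$. Fix $z$, and let $w$ be its image just before these steps. The $2^j$ blocks of $w$ have squared norms $\theta_a\le1$ with average $|z|^2$. For $t^2<2^{j+1}$,
\[
\prod_a\hat w_a(2^{-j/2}t)\ge\prod_a\bigl(1-\theta_a2^{-j-1}t^2\bigr)\ge\bigl(1-2^{-j-1}t^2\bigr)^{2^j|z|^2}.
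\]
As $j\to\infty$, the right side tends to $e^{-|z|^2t^2/2}$, uniformly for $|z|\le1$ and bounded $t$. Now apply Lemma~\ref{lem:mixing}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $\delta$ from Lemma~\ref{lem:smallball}, and then $j,\eta_0$ from Lemma~\ref{lem:sparse}. Choose $\eta\le\min\{\eta_0,\delta/8\}$ such that
\begin{equation}\label{eq:eta}
2\eta\log(3e/\eta^2)+s(8\eta)\le\delta/2.
\end{equation}
Take $L_0$ from Lemma~\ref{lem:split}, and set $L:=L_0+j+1$. Let $E_x$ be the event $\dist(U_Lx,\mathcal Q)\le\eta$. We show that, except with exponentially small probability, no $E_x$ occurs.

Fix $l\le L_0$. Condition on all layers other than $P_l$, and assume the conclusion of Lemma~\ref{lem:sparse}. The set $\mathcal X$ of sign vectors that $\eta$-split at level $l$ is now determined. For each $x\in\mathcal X$, fix a splitting $u+z$, and put $C_v:=|u_v|^2$ and $S(x):=\avg_vs(C_v)$.

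\medskip
\textbf{Claim 1.} $\sum_{x\in\mathcal X}e^{-nS(x)}\le\#\mathcal Z_l\cdot e^{ns(8\eta)}$.

\emph{Proof of Claim 1.} Group the vectors $x$ according to a net point $z^0$ within $\eta$ of $z$. Fix a group $\mathcal Y$, with barycenter $\mu$. Put $\xi:=U_l^\top z^0$ and $\theta_v:=|\xi_v|^2=|z_v^0|^2$. For $x\in\mathcal Y$ we have $\langle(U_lx)_v,z_v\rangle=|z_v|^2=1-C_v$. Hence
\[
\avg_v|\theta_v-(1-C_v)|\le2\eta,\qquad\avg_v|\langle x_v,\xi_v\rangle-\theta_v|\le3\eta.
\]
The second bound also holds for $\mu$, by convexity. Since $|\mu_v|^2\ge2\langle\mu_v,\xi_v\rangle-\theta_v$, it follows that $\avg_v(1-|\mu_v|^2-C_v)_+\le8\eta$. Subadditivity of entropy and concavity of $s$ now give, for each $x\in\mathcal Y$,
\[
\tfrac1n\log\#\mathcal Y\le\avg_is(1-\mu_i^2)\le\avg_vs(1-|\mu_v|^2)\le S(x)+s(8\eta).
\]
So each group contributes at most $e^{ns(8\eta)}$.

\medskip
\textbf{Claim 2.} $\Pp[E_x]\le2\,\#\mathcal Z_l\cdot e^{-nS(x)-\delta n}$ for $x\in\mathcal X$.

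\emph{Proof of Claim 2.} Independently of $P_l$, draw a Gaussian vector with independent entries of variance $C_v$ in block $v$. Apply to each block the signed permutation that brings it closest to $u_v$, and call the result $g$. Then $|g_v-u_v|=d_W(\nu_{g_v},\nu_{u_v})$. By convergence of empirical laws, $|g-u|\le2\eta$ with probability at least $1/2$ when $N$ is large. This event is independent of $E_x$.

The vector $P_lg$ has the original Gaussian law. Let $\Pi_v$ be the coordinate projection onto block $v$. Then $G:=T_lP_lg$ has law $N(0,\sum_vC_vQ_v)$, where
\[
Q_v:=T_l\Pi_vT_l^\top=U_L\Pi_vU_L^\top.
\]
All entries of $U_L$ are $\pm n^{-1/2}$, so each $Q_v$ has constant diagonal $2^{l-L}$.

Suppose that $E_x$ holds and $|g-u|\le2\eta$. Choose $z^0\in\mathcal Z_l$ within $\eta$ of $P_lz\in\mathcal S_l$, and let $m:=T_lz^0$. Then
\[
\bigl||m|^2+\bar C-1\bigr|\le2\eta,\quad\dist(m+G,\mathcal Q)\le4\eta,\quad|\langle m,G\rangle|\le3\eta,\quad\avg_v\bigl||g_v|^2-C_v\bigr|\le6\eta.
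\]
Lemma~\ref{lem:smallball} and a union bound over $z^0$ prove the claim.

\medskip
By the two claims, \eqref{eq:net} and \eqref{eq:eta}, we have $\sum_{x\in\mathcal X}\Pp[E_x]\le2e^{-\delta n/2}$. Sum over $l\le L_0$, and add the failure probabilities in Lemmas~\ref{lem:split} and~\ref{lem:sparse}. With probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:robust}
\dist(H_Lx/\sqrt n,\mathcal Q)>\eta\qquad\text{for all }x\in\{-1,1\}^n.
\end{equation}
This implies $\disc(H_L)>(\kappa+\eta)\sqrt n$, which is the first assertion.

Now let $n'$ be any large integer. Paley's construction gives a Hadamard matrix of order $q+1$ for every prime $q\equiv3\pmod4$. By the prime number theorem for progressions, we can choose $n=2^LN\le n'$ with $n'-n=o(n)$. Take $H_L$ satisfying~\eqref{eq:robust}. Append copies of $n'-n$ distinct columns, and then $n'-n$ arbitrary rows of signs. For any signing, the first $n$ row sums have the form $H_L(x+e)$ with $x\in\{-1,1\}^n$ and $|e|=o(1)$. By~\eqref{eq:robust}, the discrepancy is at least $(\kappa+\eta-o(1))\sqrt n>\kappa\sqrt{n'}$.\qed

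\section{Proof of the upper bound}\label{sec:upper}

Fix $A\in[-1,1]^{n\times n}$ and put $B:=A/\sqrt n$. Our goal is a vertex $x$ of the cube with $\|Bx\|_\infty\le2.7$. It is enough to come close to a vertex, by the digit-by-digit rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:round}
There is a function $\omega$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$, such that the following holds. If $z\in[-1,1]^n$ and $\sum_j(1-z_j^2)\le\epsilon n$, then some $x\in\{-1,1\}^n$ has $\|B(x-z)\|_\infty\le\omega(\epsilon)$.
\end{lemma}

\begin{proof}
After changing signs of columns, write $z_j=1-2p_j$ with $0\le p_j\le\frac12$. Then $\sum_jp_j\le\epsilon n$. Truncate the binary expansions of the $p_j$, at an arbitrarily small cost. Now clear the digits, starting with the last. When digit $i$ is reached, it equals $1$ for $k_i\le\min\{1,2^i\epsilon\}n$ coordinates. By Spencer's theorem~\cite{Spencer}, these columns of $A$ have a signing with discrepancy $O(\sqrt{k_i\log(2n/k_i)})$. Negating it if necessary, we may assume that its sum is nonpositive. Add $2^{-i}$ times this signing to $p$. This clears the digit, keeps $p\in[0,1]^n$, and does not increase $\sum_jp_j$.

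The total error for $B$ is $O\bigl(\sum_i2^{-i}\sqrt{(k_i/n)\log(2n/k_i)}\bigr)$. It tends to $0$ with $\epsilon$, uniformly in $n$.
\end{proof}

We measure the distance to the vertices as follows. Let $t_0:=\sqrt{\log(3/2)}$ and
\[
c:=\Bigl(\frac23\int_0^{t_0}e^{u^2}du\Bigr)^2=0.239699\ldots.
\]
Define $r:[-1,1]\to[0,\infty)$ parametrically, for $|t|\le t_0$, by
\[
\zeta=\frac2{3\sqrt c}\int_0^te^{u^2}du,\qquad1-cr(\zeta)=\frac23e^{t^2}.
\]
Differentiation gives $r'(\zeta)=-2t/\sqrt c$, and hence
\begin{equation}\label{eq:r}
r''=-\frac2{1-cr},\qquad r(\pm1)=0,\qquad\max r=r(0)=\frac1{3c}.
\end{equation}
In particular, $r(\zeta)\ge1-\zeta^2$. For $z\in[-1,1]^n$ and $a\ge0$, set
\[
R(z):=\frac1n\sum_jr(z_j),\qquad V_z(a):=\frac1n\sum_i\max\{|(Bz)_i|,a\}.
\]

\subsection{Scalar profiles}

Let $0<R_1<R_2\le r(0)$. A \emph{profile} on $[R_1,R_2]$ consists of a smooth function $W(a,R)$ on $\R\times[R_1,R_2]$, a continuous nonincreasing function $b(R)>0$, and a continuous function $p(R)\in[0,cR]$, such that
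\begin{enumerate}
\item[(P1)] $W(b(R),R)=b(R)$ and $1-W_a(b(R),R)<p(R)$;
\item[(P2)] $W_a(0,R)\le0$;
\item[(P3)] $\displaystyle-2W_R=\frac{1-cR}{1-p(R)}\,W_{aa}$.
\end{enumerate}
Subscripts denote partial derivatives. The function $b$ is the barrier, and $p$ is the fraction of rows that we may hold fixed. A point $z\in[-1,1]^n$ is \emph{$\epsilon$-dominated at level $R$} if
\[
R(z)=R,\qquad\|Bz\|_\infty\le b(R),\qquad V_z(a)\le W(a,R)+\epsilon\quad(0\le a\le b(R)).
\]
Appendix~\ref{app:profiles} gives explicit formulas for the two profiles we need.

\begin{lemma}\label{lem:profiles}
There are a number $\Delta<2.7$, a profile $(W^1,b^1,p^1)$ on $[0.6,r(0)]$, and a triple $(W^2,b^2,p^2)$ that is a profile on $[R_1,0.6]$ for every $R_1\in(0,0.6)$, such that:
\begin{enumerate}
\item[(a)] $W^i(a,R)\ge a$ for $0\le a\le b^i(R)$ and $i=1,2$, and $b^2\le\Delta$;
\item[(b)] at $R=0.6$ we have $b^1\le b^2$, and $W^1\le W^2$ on $[0,b^1]$.
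\end{enumerate}
\end{lemma}

\subsection{Weighted trace bound}

The next lemma is a weighted form of the trace argument in~\cite{RS}. Equation~\eqref{eq:r} is designed so that the sum of the weights is determined by $R(z)$ and the number of free coordinates.

\begin{lemma}\label{lem:trace}
Let $z\in[-1,1]^n$ with $R:=R(z)>0$, let $J:=\{j:|z_j|<1\}$, and let $0\le p\le cR$. Given weights $w_i\ge0$ and at most $pn$ homogeneous linear equations, there is a solution $v$ supported on $J$ with
\[
\sum_{j\in J}\frac{v_j^2}{1-cr(z_j)}=1,\qquad\sum_iw_i(Bv)_i^2\le\frac{1-cR}{1-p}\cdot\frac1n\sum_iw_i.
\]
\end{lemma}

\begin{proof}
Put $d_j:=1-cr(z_j)$ and $k:=|J|/n$. By~\eqref{eq:r}, $k\ge3cR>p$. The solutions supported on $J$ form a space of dimension at least $(k-p)n$. Choose a basis $(v^\ell)$ of it that is orthonormal for the form $\sum_jv_j^2/d_j$. Bessel's inequality gives, for each row,
\[
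\sum_\ell(Bv^\ell)_i^2\le\sum_{j\in J}d_jB_{ij}^2\le k-cR.
\]
So some basis vector satisfies the claim with the factor $(k-cR)/(k-p)$. This factor is nondecreasing in $k$, and $k\le1$.
\end{proof}

\subsection{Comparison principle}

\begin{proposition}\label{prop:comparison}
Fix a profile on $[R_1,R_2]$ and $\epsilon>0$. There is $\delta>0$ such that, for all large $n$ and all $A$, the following holds. If some point is $\delta$-dominated at level $R_2$, then some point is $\epsilon$-dominated at level $R_1$.
\end{proposition}

\begin{proof}
Implied constants depend only on the profile. Let $\psi(t):=\sqrt{t^2+\delta^2}$. With $y:=Bz$, define
\[
\tilde V_z(a):=\frac1{2n}\sum_i\bigl(\psi(y_i-a)+\psi(y_i+a)\bigr),\qquad E_z(a):=\tilde V_z(a)-W(a,R(z))-3\delta.
\]
The function $\tilde V_z$ is smooth, even and $1$-Lipschitz, and $V_z\le\tilde V_z\le V_z+\delta$ for $a\ge0$. Minimize the continuous potential
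\[
\Phi(z):=\delta R(z)+\int_0^{b(R(z))}E_z(a)_+^3\,da
\]
over the compact set
\[
\mathcal K:=\{z\in[-1,1]^n:R_1\le R(z)\le R_2,\ \|Bz\|_\infty\le b(R(z))\}.
\]
The given point lies in $\mathcal K$ and has potential $\delta R_2$. Let $z$ be a minimizer, and abbreviate $R:=R(z)$, $b:=b(R)$, $p:=p(R)$ and $E:=E_z$.

\medskip
\textbf{The minimizer is dominated.} Since $V_z(b)=b=W(b,R)$, we have $E(b)\le-2\delta$. Also $E$ is $O(1)$-Lipschitz on $[0,b]$, and $\int_0^bE_+^3\le\delta R_2$. Therefore $E\le O(\delta^{1/4})$, and
\begin{equation}\label{eq:dominated}
V_z(a)\le W(a,R)+O(\delta^{1/4})\qquad(0\le a\le b).
\end{equation}
For small $\delta$, it remains only to prove that $R=R_1$. Suppose that $R>R_1$.

\medskip
\textbf{Few rows touch the barrier.} Let $qn$ rows have $|y_i|=b$. Then $V_z(b-t)\ge b-t+qt$ for $0\le t\le b$. Take $t:=\delta^{1/8}$ in~\eqref{eq:dominated} and expand $W$ at $b$. This gives
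\[
q\le1-W_a(b,R)+O(\delta^{1/8}).
\]
By (P1) and compactness, $p-q$ is at least a positive constant once $\delta$ is small. Fix such a $\delta$.

We move along $z+\lambda v$, and use dots for derivatives in $\lambda$ at $0$. Impose the following linear equations on $v$:
\begin{itemize}
\item $(Bv)_i=0$ whenever $|y_i|=b$;
\item $\dot R=0$;
\item $\dot{\tilde V}(a)=0$ for each multiple $a$ of $n^{-1/2}$ in $[0,b]$.
\end{itemize}
For large $n$, these are at most $pn$ equations. Any solution supported on $J$ keeps $z+\lambda v$ in $\mathcal K$ for small $|\lambda|$. Indeed, $R$ is concave and $\dot R=0$, so $R$ does not increase and the barrier does not move inwards.

\medskip
\textbf{The second derivative.} The integrand of $\Phi$ vanishes near $b$ for small $|\lambda|$. So the upper limit may be kept fixed, and $\Phi$ is twice differentiable in $\lambda$. If $v$ is normalized as in Lemma~\ref{lem:trace}, then $\ddot R=-2/n$ by~\eqref{eq:r}. Hence
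\begin{equation}\label{eq:second}
n\ddot\Phi=-2\delta+6n\int_0^bE_+\dot{\tilde V}^2+3\int_0^bE_+^2\bigl(n\ddot{\tilde V}+2W_R\bigr).
\end{equation}
Put $k_i(a):=\frac12(\psi''(y_i-a)+\psi''(y_i+a))$. Then $n\ddot{\tilde V}=\sum_ik_i(Bv)_i^2$ and $\frac1n\sum_ik_i=\tilde V_{aa}$. Since $0\le\psi''\le1/\delta$, the function $\dot{\tilde V}$ has Lipschitz constant at most $\frac1{\delta n}\sum_i|(Bv)_i|$. It vanishes on the grid, so by Cauchy--Schwarz,
\[
\dot{\tilde V}(a)^2\le\frac1{\delta^2n^2}\sum_i(Bv)_i^2.
\]
Thus the two terms of~\eqref{eq:second} involving $\tilde V$ total at most $\sum_iw_i(Bv)_i^2$, where
\[
w_i:=3\int_0^bE_+^2k_i+\frac6{\delta^2n}\int_0^bE_+.
\]
Choose $v$ by Lemma~\ref{lem:trace} for these weights. Using (P3), we get
\[
n\ddot\Phi\le-2\delta+O\Bigl(\frac1{\delta^2n}\Bigr)+3\,\frac{1-cR}{1-p}\int_0^bE_+^2E_{aa}.
\]
By (P2), $E_a(0)=-W_a(0,R)\ge0$. Integration by parts gives
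\[
\int_0^bE_+^2E_{aa}=-E_+(0)^2E_a(0)-2\int_0^bE_+E_a^2\le0.
\]
So $\ddot\Phi<0$ for large $n$, which is impossible at a minimizer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take the profiles of Lemma~\ref{lem:profiles}, and choose $R_1\in(0,0.6)$ with $\omega(R_1)\le2.7-\Delta$. Let $\delta$ be given by Proposition~\ref{prop:comparison} for the second profile on $[R_1,0.6]$, with $\epsilon=1$.

Since $V_0(a)=a$, the origin is $0$-dominated by the first profile at level $r(0)$. For large $n$, Proposition~\ref{prop:comparison} yields a point $z'$ that is $\delta$-dominated by the first profile at level $0.6$. It is also $\delta$-dominated by the second profile. This follows from Lemma~\ref{lem:profiles}(b) for $a\le b^1$. For $b^1\le a\le b^2$ it follows from part (a), because $V_{z'}(a)=a$ there.

A second application gives $z$ with $R(z)=R_1$ and $\|Bz\|_\infty\le\Delta$. As $\sum_j(1-z_j^2)\le R_1n$, Lemma~\ref{lem:round} gives a sign vector $x$ with $\|Bx\|_\infty\le\Delta+\omega(R_1)\le2.7$.\qed

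\appendix

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

\textbf{Proof of (a).} First let $C\ge\frac14$, and put $\theta:=1-C$. Since $s(C)\le\log2-\theta/2$, it suffices that $2\theta+\log(1-\theta)\ge0$ on $[0,\frac34]$. This concave function is nonnegative at both endpoints.

Now let $C\le\frac14$, and write $C=4p(1-p)$ with $0\le p<\frac1{12}$. We have $s(C)\le p\log(1/p)+p$ and $1-C\ge1-4p$. So it suffices to show
\[
p\log(1/p)-4.9896p+6p^2\le0.0026.
\]
The left side is concave on $(0,\frac1{12})$ and is decreasing at $p=0.005$. For $p\le0.005$ it is at most $p\log(1/p)-4.9596p\le e^{-5.9596}<0.0026$.

\medskip\noindent
\textbf{Proof of (b).} For $\beta\ge0$, let $\Lambda_\beta(x):=\log\int_{-\kappa}^\kappa e^{\beta y^2+xy}dy$. P\'olya~\cite{Polya} proved that if $f$ is integrable, positive and nondecreasing on $(0,1)$, then $\int_0^1f(y)\cos(\zeta y)\,dy$ has only real zeros. Hadamard's factorization theorem therefore gives
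\[
\Lambda_\beta(x)=\Lambda_\beta(0)+\sum_k\log(1+x^2/\zeta_k^2)
\]
with real $\zeta_k$. Moreover, $\log(1+x^2)=2\int_0^\infty(1-\cos ux)e^{-u}\,du/u$. The hypothesis on $M$ thus implies $\E\Lambda_\beta(tM)\le\E\Lambda_\beta(tZ)$, where $Z\sim N(0,\theta)$. By the Gibbs inequality, applied conditionally on $M$,
\begin{equation}\label{eq:gibbs}
h(Y\mid M)\le\E\Lambda_\beta(tZ)-\beta-t\theta\qquad(\beta\ge0,\ t\in\R).
\end{equation}

\emph{Case $\theta\le\frac34$.} Take $t:=1/(1-\theta)$ and $\beta:=\frac32-\frac12t\theta\ge0$. A Gaussian integral gives $\E e^{tZy-tZ^2/2}=\sqrt{1-\theta}\,e^{t\theta y^2/2}$. By Jensen's inequality,
\[
\E\Lambda_\beta(tZ)-\tfrac12t\theta\le\log\E e^{\Lambda_\beta(tZ)-tZ^2/2}=\tfrac12\log(1-\theta)+\Lambda_{3/2}(0).
\]
Hence $h(Y\mid M)\le\frac12\log(1-\theta)+\Lambda_{3/2}(0)-\frac32$. We have
\[
e^{\Lambda_{3/2}(0)}=\frac83\sum_{k\ge0}\frac{(8/3)^k}{k!\,(2k+1)}<9.184,
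\]
so $\mathcal N(Y\mid M)\le0.2459(1-\theta)$. This is enough, because $0.0041(1-\theta)>0.0013\,\theta$.

\emph{Case $\frac34\le\theta\le0.93$.} Let $\tau:=\kappa\sqrt{2/\pi}-\sqrt\theta>0$. Take $\beta:=0$ and $t:=1/(\tau\sqrt\theta)$ in~\eqref{eq:gibbs}. We use $\Lambda_0(x)\le\kappa|x|-\log|x|$ and $\E\log|Z|=\frac12(\log\theta-\gamma_E-\log2)$, where $\gamma_E$ is Euler's constant. This gives
\[
\mathcal N(Y\mid M)\le\frac{e^{1+\gamma_E}}\pi\,\tau^2<1.542\,(1.064-\sqrt\theta)^2.
\]
This bound is convex in $\sqrt\theta$ and the target is concave in $\sqrt\theta$, so we compare them at the endpoints. At $\theta=\frac34$ the bound is below $0.0605$ and the target exceeds $0.0615$. At $\theta=0.93$ the corresponding numbers are $0.0154$ and $0.0162$.

\emph{Case $\theta\ge0.93$.} We show that this case cannot occur. Let $\alpha:=2\pi/3$. For $|u|\le1$ and $x\in\R$,
\begin{equation}\label{eq:cos}
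\cos x\le1-\tfrac32u^2-\tfrac{\sqrt3}2u(x-\alpha u)+\tfrac12(x-\alpha u)^2.
\end{equation}
For $u=\pm1$, this is Taylor's bound at $\pm\alpha$. The right side is a convex quadratic in $u$. There is $x_0=1.69\ldots$ such that its minimum over $[-1,1]$ is attained at an endpoint when $|x|\ge x_0$, and has the form $1-\mathrm{const}\cdot x^2$ when $|x|\le x_0$. Since $(1-\cos x)/x^2$ decreases on $(0,x_0]$, the inequality at $x_0$ implies it for $|x|\le x_0$.

Fatou's lemma and the hypothesis give $\E M^2\le\theta$. Hence $\E Y(M-\theta Y)=0$ and $\E(M-\theta Y)^2\le\theta(1-\theta)$. Take expectations in~\eqref{eq:cos} with $u=Y/\kappa$ and $x=\pi M/(2\theta)$. This yields
\[
e^{-\pi^2/(8\theta)}\le\frac5{32}+\frac{\pi^2(1-\theta)}{8\theta}.
\]
The left side exceeds $0.26$ and the right side is below $0.25$, a contradiction.\qed

\section{Scalar calculations for the upper bound}\label{app:profiles}

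We prove Lemma~\ref{lem:profiles}.

\medskip\noindent
\textbf{The first profile.} Let $\varphi$ be the standard Gaussian density, and put $F(x):=\varphi(x)+x\int_0^x\varphi$. Then $F''=\varphi=F-xF'$. Define
\[
p^1:=0.1437,\qquad T(R):=0.839^2-\int_{0.6}^R\frac{1-c\rho}{1-p^1}\,d\rho,
\]
\[
b^1:=1.57\sqrt T,\qquad W^1(a,R):=\frac{1.57}{F(1.57)}\sqrt T\,F\Bigl(\frac a{\sqrt T}\Bigr).
\]
We have $p^1<0.6c$. At $R=r(0)$ the integral is below $0.7031<0.839^2$, so $T>0$ throughout. The function $W^1$ is even in $a$ and satisfies $2\,\partial_TW^1=W^1_{aa}$. This gives (P2) and (P3). At $a=b^1$ we have $W^1=b^1$ and
\[
1-W^1_a=\frac{\varphi(1.57)}{F(1.57)}=0.14361\ldots<p^1,
\]
which is (P1). Convexity in $a$ then gives $W^1\ge a$ on $[0,b^1]$.

\medskip\noindent
\textbf{The second profile.} Let $\lambda:=0.9$ and $K:=0.3288$, so that $K\lambda^3<c$. Define $w(R)>0$ by $\sinh w/w=e^{\lambda^2R/2}$. Put
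\[
p^2:=cR,\qquad b^2:=\Delta-w/\lambda,\qquad W^2(a,R):=a+K\Bigl(e^{-\lambda^2R/2}\sinh\bigl(\lambda(\Delta-a)\bigr)-\lambda(\Delta-a)\Bigr).
\]
Property (P3) follows by differentiation. As $\sinh w/w$ is increasing, $b^2$ is decreasing, and $W^2\ge a$ for $a\le b^2$, with equality at $b^2$. The product formula $\sinh w/w=\prod_k(1+x_k)$, where $x_k:=w^2/(\pi k)^2$, gives
\[
w\coth w-1=\sum_k\frac{2x_k}{1+x_k}<2\log\frac{\sinh w}w=\lambda^2R.
\]
So at $a=b^2$ we have $1-W^2_a=K\lambda(w\coth w-1)<cR$. This is (P1).

We check the remaining conditions at $\Delta=2.7$, with strict inequalities. By continuity, they persist for some $\Delta<2.7$. For (P2) and $R\le0.6$,
\[
W^2_a(0,R)\le1-K\lambda\bigl(e^{-0.243}\cosh2.43-1\bigr)<-0.03.
\]

\noindent
\textbf{Matching the profiles.} Fix $R=0.6$ and write $a=0.839x$, where $0\le x\le1.57$. Evaluating the formulas gives the following bounds.
\[
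\begin{array}{l|cccccccc}
x&0&0.25&0.5&0.75&1&1.25&1.5&1.57\\\hline
W^2-W^1\ \ge&.0053&.0026&.0037&.0044&.0036&.0020&.0011&.0011\\
W^2_{aa}\ \le&1.18&.98&.81&.66&.54&.44&.36&.34\\
W^1_{aa}\ \ge&.92&.89&.81&.69&.55&.42&.29&.26
\end{array}
\]
Both second derivatives decrease in $a$. Hence $(W^2-W^1)_{aa}$ is at most $0.29$ on the first interval of the table, and at most $0.17$ on the others. Each interval has length $\ell\le0.839/4$ in the variable $a$, so $\ell^2/8<0.0055$. Therefore $W^2-W^1$ lies below its linear interpolant by less than $0.0016$ on the first interval, and by less than $0.001$ on the others.

It follows that $W^2>W^1$ on $[0,b^1]$. In particular $W^2(b^1,0.6)>b^1$, which means that $b^2(0.6)>b^1(0.6)>0$.\qed

\begin{thebibliography}{99}

\bibitem{APZ} B. Aubin, W. Perkins and L. Zdeborov\'a, \emph{Storage capacity in symmetric binary perceptrons}, arXiv:1901.00314.

\bibitem{BKMR} A. S. Bandeira, A. Kireeva, A. Maillard and A. R\"odder, \emph{Randomstrasse101: Open problems of 2024}, arXiv:2504.20539.

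\bibitem{Bansal} N. Bansal, \emph{Constructive algorithms for discrepancy minimization}, FOCS 2010, arXiv:1002.2259.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. \textbf{280} (2015), arXiv:1306.2410.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem{JPSSS} V. Jain, N. S. Pillai, A. Sah, M. Sawhney and A. Smith, \emph{Fast and memory-optimal dimension reduction using Kac's walk}, arXiv:2003.10069.

\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{LM} S. Lovett and R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, FOCS 2012, arXiv:1203.5747.

\bibitem{LQSYZ} C. Lu, M. Qin, F. Song, P. Yao and M. Zhao, \emph{Parallel Kac's walk generates PRU}, arXiv:2504.14957.

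\bibitem{Obloj} J. Ob{\l}\'oj, \emph{The Skorokhod embedding problem and its offspring}, Probab. Surv. \textbf{1} (2004).

\bibitem{OS} J. E. Olson and J. Spencer, \emph{Balancing families of sets}, J. Combin. Theory Ser. A \textbf{25} (1978), 29--37.

\bibitem{PV} L. Pesenti and A. Vladu, \emph{Discrepancy minimization via regularization}, SODA 2023; corrected version, arXiv:2211.05509v2.

\bibitem{Polya} G. P\'olya, \emph{\"Uber die Nullstellen gewisser ganzer Funktionen}, Math. Z. \textbf{2} (1918), 352--383.

\bibitem{RS} V. Reis and Z. Song, \emph{Three standard deviations suffice while one does not}, arXiv:2609.34471.

\bibitem{Schmidt} K.-U. Schmidt, \emph{Asymptotically optimal Boolean functions}, J. Combin. Theory Ser. A \textbf{164} (2019), 50--59.

\bibitem{Spencer} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\end{thebibliography}
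\end{document}
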